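# A telescoping proof of the Maxwell–Woodroofe central limit theorem for random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peligrad and Zhang proved a central limit theorem for stationary random fields under a multiparameter Maxwell–Woodroofe condition. We give a short proof that works in every dimension. A telescoping identity for products of Cesàro means expands the field in a series of martingale differences plus coboundaries. This series is dominated term by term by the series in the hypothesis. Beyond elementary facts on weak convergence, we quote only the ergodic theorem and the classical martingale central limit theorem.

## 1. The theorem

Let $(T^u)_{u\in\mathbb Z^d}$ be a measure-preserving action on a probability space, and put $U^ug=g\circ T^u$. Let $\mathcal F_0$ be a $\sigma$-field such that $\mathcal F_u=T^{-u}\mathcal F_0$ increases with $u$ in the coordinatewise order. Write $E_u=\mathbb E(\,\cdot\mid\mathcal F_u)$, so that $U^uE_v=E_{u+v}U^u$. We assume that the filtration is *commuting*:
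$$
E_uE_v=E_{u\wedge v}\quad\text{on }L^2,\qquad u,v\in\mathbb Z^d. \tag{1}
$$

Let $e_1,\dots,e_d$ be the unit vectors, $\mathbf 1=(1,\dots,1)$ and $|n|=n_1\cdots n_d$. Put
$$
S_n(g)=\sum_{\mathbf 1\le u\le n}U^ug .
$$
We write $\|\cdot\|$ for the $L^2$ norm and for operator norms. For a multi-index, $n\to\infty$ means $\min_i n_i\to\infty$.

**Theorem** (Peligrad and Zhang [11, Theorems 1 and 3]). *Suppose that $f\in L^2(\mathcal F_0)$ satisfies*
$$
M:=\sum_{k\ge\mathbf 1}\frac{\|E_{\mathbf 1}S_k(f)\|}{|k|^{3/2}}<\infty, \tag{2}
$$
*and that $T^{e_1}$ is ergodic. Then there is $c\ge0$ such that, as $n\to\infty$,*
$$
\frac{\mathbb E\,S_n(f)^2}{|n|}\to c^2
\qquad\text{and}\qquad
\frac{S_n(f)}{\sqrt{|n|}}\Rightarrow\mathcal N(0,c^2).
$$

In [11], the $T^u$ are the shifts of a stationary field $(\xi_u)$, with $\mathcal F_u=\sigma(\xi_v:v\le u)$ and $X_u=U^uf$. Condition (1) is assumed there only when $u_1\le v_1$. Taking adjoints gives it for all $u,v$. Square integrability of $f$ is just the finiteness of the term $k=\mathbf 1$ in (2). So the statement above has the full strength of the original.

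## 2. Earlier proofs and what is new

For $d=1$ the theorem is due to Maxwell and Woodroofe [9], who used resolvents. Tóth [12] streamlined the resolvent argument. Peligrad and Utev [10] proved a maximal inequality and the invariance principle. For $d\ge2$ we know of two proofs.

* **Peligrad and Zhang [11]** form blocks of length $\ell$, apply a limit theorem for triangular arrays, and let $\ell\to\infty$. They quote the one-dimensional theorem together with the uniform integrability proved in [10]. They also quote a multiparameter variance inequality of Wang and Woodroofe [14] and two lemmas on subadditive sequences from [10]. The proof is written for $d=2$ and outlined for $d>2$.
* **Giraudo [4]** proves a multiparameter dyadic maximal inequality and a general criterion for orthomartingale approximation. He verifies the criterion under (2), and then applies the limit theorems for orthomartingales of Volný [13] and of Cuny, Dedecker and Volný [3]. This route also gives the invariance principle and the non-adapted case, which we do not treat.

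The contribution of this note is a new proof of the step that uses (2). For $d=1$, let $A_k$ be the $k$-th Cesàro mean of the operator $E_0U$, with $A_0=I$. We use the expansion
$$
f=\sum_{k\ge1}(A_{k-1}-A_{k+1})\,A_kf .
$$
Each term is a martingale difference plus a coboundary. The normalized partial sums of the $k$-th term have norm at most $4k^{-1/2}\|A_kf\|$, which is exactly four times the $k$-th term of (2). The martingale approximation therefore follows by dominated convergence. The estimate is an operator-norm bound, so in dimension $d$ we simply multiply $d$ copies of it.

The argument needs no maximal inequality, dyadic decomposition, subadditivity lemma or resolvent. It assumes neither the one-dimensional theorem nor the variance inequality of [14]. It proves both, the latter with the explicit constant $4^d$.

Several ingredients are borrowed.

* The martingale–coboundary decomposition and its multiparameter operator setting are due to Gordin [5, 6].
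* Cesàro means are used for martingale approximation in [15, 7, 4], and approximation by coboundaries under (2) is used in [2].
* Section 5 is Volný's argument [13], which also appears in [11]. We arrange it as an induction on the dimension and give it in full, so that no result on random fields is quoted.

**Results used without proof.** We use the $L^1$ ergodic theorem, the Cramér–Wold device, Slutsky's lemma, and two further textbook facts.

**(F1)** (McLeish [8, Theorem 2.3].) Suppose each row of a triangular array $(D_{m,j})$ is a martingale difference sequence. If $\mathbb E\max_jD_{m,j}^2\to0$ and $\sum_jD_{m,j}^2$ converges in probability to a constant $\sigma^2>0$, then $\sum_jD_{m,j}\Rightarrow\mathcal N(0,\sigma^2)$.

**(F2)** ([1, Theorems 3.5 and 3.6].) Let $Y_m$ and $Y$ be nonnegative and integrable, with $Y_m\Rightarrow Y$. Then $\mathbb EY_m\to\mathbb EY$ if and only if $(Y_m)$ is uniformly integrable.

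## 3. A lemma on one isometry

Let $V$ be an isometry of a real Hilbert space and let $P=V^*$. Then $Q=I-VP$ is the orthogonal projection onto $\ker P$. Put $A_0=I$ and, for integers $k,n\ge1$,
$$
A_k=\frac1k\sum_{j=0}^{k-1}P^j,\qquad
B_n=\frac1{\sqrt n}\sum_{j=0}^{n-1}V^j,\qquad
C_k=A_{k-1}-A_{k+1}.
$$
Since $C_kA_k=A_{k-1}A_k-A_kA_{k+1}$ and $A_0=A_1=I$, we have
$$
\sum_{k=1}^NC_kA_k=I-A_NA_{N+1}. \tag{3}
$$

**Lemma.**

**(a)** *If $Ph=0$, then $\|\sum_ja_jV^jh\|^2=\|h\|^2\sum_ja_j^2$ for every finite real sequence $(a_j)_{j\ge0}$. In particular $\|B_nh\|=\|h\|$ for such $h$, and $\|B_nQ\|\le1$.*

**(b)** $\|B_n(I-P)-B_nQ\|\le2/\sqrt n$.

**(c)** *$C_k$ is $I-P$ times a polynomial in $P$, and $\|B_nC_k\|\le4/\sqrt k$ for all $n,k\ge1$.*

*Proof.* (a) For $j\ge1$ we have $\langle h,V^jh\rangle=\langle P^jh,h\rangle=0$. As $V$ is an isometry, the vectors $V^jh$ are orthogonal and have norm $\|h\|$.

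(b) We have $I-P-Q=(V-I)P$ and $B_n(V-I)=(V^n-I)/\sqrt n$.

(c) Write $C_k=(A_{k-1}-A_k)+(A_k-A_{k+1})$, and recall that $A_0-A_1=0$. For $k\ge2$, comparing coefficients gives
$$
A_{k-1}-A_k=\frac{A_{k-1}-P^{k-1}}{k}=(I-P)W,
\qquad W=\sum_{j=1}^{k-1}\frac{j}{k(k-1)}P^{j-1}. \tag{4}
$$
This proves the first assertion. For the second, it suffices to show that $\|B_n(A_{k-1}-A_k)\|\le2/\sqrt k$ for $k\ge2$.

If $n\le k$, the middle expression in (4) gives the bound $\sqrt n\cdot2/k\le2/\sqrt k$.

Now let $n>k$. The $k-1$ coefficients of $W$ lie in $[0,1/k]$ and sum to $1/2$. Hence $\|W\|\le1/2$ and, by (a), $\|QW\|=\|W^*Q\|\le1/\sqrt k$. By (b),
$$
\|B_n(I-P)W\|\le\|B_nQ\|\,\|QW\|+\frac2{\sqrt n}\|W\|
\le\frac1{\sqrt k}+\frac1{\sqrt n}\le\frac2{\sqrt k}.\qquad\square
$$

## 4. Martingale approximation

Let $H=L^2(\mathcal F_0)$. For $u\ge0$, the operator $U^{-u}$ is an isometry of $H$ into itself, with adjoint $E_0U^u$. On $H$ put
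$$
V_i=U^{-e_i},\qquad P_i=V_i^*=E_0U^{e_i}.
$$
Then $V_iP_i=E_{-e_i}$, so $P_ih=0$ if and only if $E_{-e_i}h=0$. The closed subspace
$$
\mathcal D=\ker P_1\cap\dots\cap\ker P_d
$$
is the space of *orthomartingale differences*.

The $V_i$ commute with one another, and hence so do the $P_i$. If $i\ne j$ and $g\in H$, then $U^{e_i-e_j}g$ is $\mathcal F_{e_i-e_j}$-measurable, so (1) gives
$$
P_iV_jg=E_0E_{e_i-e_j}U^{e_i-e_j}g=E_{-e_j}U^{e_i-e_j}g=V_jP_ig .
$$
Thus *operators belonging to different directions commute*. This is our only use of (1).

Let $Q_i$, $A^{(i)}_k$, $B^{(i)}_n$, $C^{(i)}_k$ be the operators of Section 3 built from $V_i$. For multi-indices $k,n\ge\mathbf 1$ put
$$
\mathbf A_k=\prod_{i=1}^dA^{(i)}_{k_i},\qquad
\mathbf B_n=\prod_{i=1}^dB^{(i)}_{n_i},\qquad
\mathbf C_k=\prod_{i=1}^dC^{(i)}_{k_i}.
$$
Each $B^{(i)}_{n_i}$ preserves $\ker P_j$ for $j\ne i$. Applying Lemma (a) in each direction therefore shows that $\mathbf B_n$ is isometric on $\mathcal D$.

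Expanding the products gives
$$
\mathbf B_ng=\frac{U^{-n}S_n(g)}{\sqrt{|n|}},\qquad
\mathbf A_kf=\frac{E_0U^{-\mathbf 1}S_k(f)}{|k|}=\frac{U^{-\mathbf 1}E_{\mathbf 1}S_k(f)}{|k|}.
$$
So $\mathbf B_ng$ has the same law as $S_n(g)/\sqrt{|n|}$, and hypothesis (2) reads
$$
M=\sum_{k\ge\mathbf 1}|k|^{-1/2}\|\mathbf A_kf\|<\infty. \tag{5}
$$

**Proposition 1.** *If $f\in H$ satisfies (2), then $\sup_n\|\mathbf B_nf\|\le4^dM$, and there is $h\in\mathcal D$ such that $\|\mathbf B_n(f-h)\|\to0$ as $n\to\infty$.*

*Proof.* Put $f_k=\mathbf C_k\mathbf A_kf$. Since $\mathbf B_n\mathbf C_k=\prod_iB^{(i)}_{n_i}C^{(i)}_{k_i}$, Lemma (c) and (5) give
$$
\sup_n\|\mathbf B_nf_k\|\le b_k:=4^d|k|^{-1/2}\|\mathbf A_kf\|,
\qquad\sum_kb_k=4^dM. \tag{6}
$$

*Step 1: $f=\sum_kf_k$.* The series converges absolutely in $H$, by (6) with $n=\mathbf 1$. By (3), its partial sum over the cube $\{1,\dots,N\}^d$ is
$$
\prod_{i=1}^d\bigl(I-A^{(i)}_NA^{(i)}_{N+1}\bigr)f .
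$$
The $A$'s are commuting contractions. Expanding the product shows that this partial sum is within $2^d\varepsilon_N$ of $f$, where $\varepsilon_N=\max_i\|A^{(i)}_Nf\|$. The terms of (5) with $k=(1,\dots,1,N,1,\dots,1)$ show that $\sum_NN^{-1/2}\varepsilon_N<\infty$. Hence $\liminf\varepsilon_N=0$, and the sum of the series is $f$. By (6), it follows that $\|\mathbf B_nf\|\le4^dM$.

*Step 2: approximating one term.* By Lemma (c), $f_k=(I-P_1)\cdots(I-P_d)g_k$ for some $g_k\in H$. Put $h_k=Q_1\cdots Q_dg_k\in\mathcal D$. Then
$$
\mathbf B_n(f_k-h_k)=\Bigl(\prod_iB^{(i)}_{n_i}(I-P_i)-\prod_iB^{(i)}_{n_i}Q_i\Bigr)g_k\longrightarrow0
\qquad(n\to\infty).
$$
Indeed, by Lemma (a) and (b), the factors of the second product have norm at most $1$, and the $i$-th factors of the two products differ in norm by at most $2/\sqrt{n_i}$. Since $\|\mathbf B_nh_k\|=\|h_k\|$, we also get
$$
\|h_k\|=\lim_n\|\mathbf B_nf_k\|\le b_k .
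$$

*Step 3: summing.* The series $h=\sum_kh_k$ thus converges in $\mathcal D$, and
$$
\|\mathbf B_n(f-h)\|\le\sum_k\|\mathbf B_n(f_k-h_k)\| .
$$
The $k$-th term tends to $0$ and is at most $2b_k$. By dominated convergence the sum tends to $0$. $\square$

## 5. The normal limit

**Proposition 2** (Volný [13]). *Let $T^{e_1}$ be ergodic and let $1\le r\le d$. If $h\in H$ and $P_1h=\dots=P_rh=0$, then*
$$
B^{(1)}_{n_1}\cdots B^{(r)}_{n_r}h\Rightarrow\mathcal N(0,\|h\|^2)
\qquad\text{as }\min(n_1,\dots,n_r)\to\infty .
$$

*Proof.* We use induction on $r$. We may assume that $\sigma=\|h\|>0$. All limits are taken along an arbitrary fixed sequence of indices with $\min(n_1,\dots,n_r)\to\infty$. Suppressing the dependence on these indices, put
$$
N=n_r,\qquad Z=B^{(1)}_{n_1}\cdots B^{(r-1)}_{n_{r-1}}h,\qquad Z_j=V_r^jZ,
$$
where $Z=h$ if $r=1$. The variable under study is $N^{-1/2}\sum_{j=0}^{N-1}Z_j$.

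The sequence $(Z_j)$ is stationary, and $\mathbb EZ^2=\sigma^2$ by Lemma (a). Each $Z_j$ is $\mathcal F_{-je_r}$-measurable. Since $P_rZ=0$, we have $E_{-(j+1)e_r}Z_j=0$. Hence $Z_{N-1},\dots,Z_0$, in this order, are martingale differences. Moreover, for every $L>0$,
$$
\frac1N\,\mathbb E\max_{j<N}Z_j^2\le\frac LN+\mathbb E\bigl(Z^2;\,Z^2>L\bigr).
$$
By (F1), it therefore suffices to prove that the variables $Z^2$ are uniformly integrable and that $\delta_N\to0$, where
$$
\delta_K=\mathbb E\,\Bigl|\frac1K\sum_{j=0}^{K-1}Z_j^2-\sigma^2\Bigr| .
$$

If $r=1$, then $Z^2=h^2$ is a fixed integrable variable, and $\delta_N\to0$ by the ergodic theorem.

Let $r>1$ and fix $K$. For real $a_0,\dots,a_{K-1}$, the function $g=\sum_ja_jV_r^jh$ satisfies $P_1g=\dots=P_{r-1}g=0$. By Lemma (a), $\|g\|^2=\sigma^2\sum_ja_j^2$. The induction hypothesis, applied to $g$, gives
$$
\sum_ja_jZ_j\Rightarrow\mathcal N\Bigl(0,\sigma^2\sum_ja_j^2\Bigr).
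$$
By the Cramér–Wold device, $(Z_0,\dots,Z_{K-1})\Rightarrow(G_0,\dots,G_{K-1})$, where the $G_j$ are independent $\mathcal N(0,\sigma^2)$ variables.

Since $\mathbb EZ^2=\mathbb EG_0^2$, (F2) shows that the variables $Z^2$ are uniformly integrable. So are the variables $|K^{-1}\sum_{j<K}Z_j^2-\sigma^2|$, and (F2) now gives
$$
\delta_K\longrightarrow\mathbb E\,\Bigl|\frac1K\sum_{j=0}^{K-1}G_j^2-\sigma^2\Bigr|\le\sigma^2\sqrt{2/K}.
$$
Cut $\{0,\dots,N-1\}$ into intervals of length $K$ and a remainder of fewer than $K$ points. By stationarity, $\delta_N\le\delta_K+2\sigma^2K/N$. Thus $\limsup\delta_N\le\sigma^2\sqrt{2/K}$ for every $K$, and $\delta_N\to0$. $\square$

**Proof of the Theorem.** Take $h\in\mathcal D$ from Proposition 1 and put $c=\|h\|$. The variable $S_n(f)/\sqrt{|n|}$ has the law of
$$
\mathbf B_nf=\mathbf B_nh+\mathbf B_n(f-h).
$$
The last term tends to $0$ in $L^2$. The term $\mathbf B_nh$ has norm $c$, and it converges in law to $\mathcal N(0,c^2)$ by Proposition 2 with $r=d$. Both assertions follow. $\square$
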